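\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Neighborly triangulations - a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Swartz's theorem that a triangulable connected homology manifold without boundary, of dimension at least three, realizes every pair $(g_1,g_2)$ with $g_2$ large and $g_2\le\binom{g_1+1}{2}$. In particular, it has $2$-neighborly triangulations with any sufficiently large number of vertices. After one preparatory step, the construction takes place in a single two-dimensional sphere. We also streamline the proof of his principle that passes Lefschetz surjections from vertex links to manifolds.
\end{abstract}

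\maketitle

\section{Introduction}

How many edges can a triangulation of a given manifold have? For a surface the number is determined by the number of vertices. In 1970 Walkup \cite{Wal} showed that dimension three is very different: a closed $3$-manifold realizes every number of edges between a linear function of the number of vertices and the trivial quadratic upper bound. In particular, it has triangulations which are {\it $2$-neighborly}, meaning that any two vertices span an edge. Sarkaria \cite{Sa} later constructed such triangulations by other means, also for $3$-manifolds with boundary.

Swartz's paper \cite{Sw} culminates in the extension of Walkup's theorem to all higher dimensions \cite[Theorem 5.14, Corollary 5.15]{Sw}. If $M$ is a triangulable connected homology manifold without boundary of dimension $d-1\ge3$, then there is a constant $\gamma(M)$ such that every pair of nonnegative integers with
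$$\gamma(M)\le g_2\le\binom{g_1+1}{2}$$
comes from a triangulation of $M$. Here $g_1=f_0-d-1$ and $g_2=f_1-df_0+\binom{d+1}{2}$, where $f_0$ and $f_1$ count vertices and edges. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

The only proof we know of in general dimension is Swartz's adaptation of Walkup's. It is organized around simple trees, which are balls built by stacking simplices. An abstract tree is mapped to the manifold, the map is made injective by repeated retriangulation, and this is redone in successive links. Each missing edge is then created by five central retriangulations and a bistellar move. Between these operations, spanning trees of dimensions $d-1$ and $d-2$ have to be rebuilt around a face which keeps changing.

In Section \ref{constructions} two observations replace this machinery. First, an edge which obstructs a bistellar move can be subdivided, and the move itself then restores it. This lets a vertex advance through the manifold until it is adjacent to all the others. Second, once the link of a codimension three face has a cycle through all the remaining vertices, that face never needs to change. The link is a $2$-sphere, the cycle cuts it into two polygons, and coning off a polygon three times prepares any missing edge for insertion.

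Several ingredients are inherited. Our coning is a case of Walkup's central retriangulation, and the final count is that of \cite[Lemma 7.3]{Wal} and \cite[Proposition 5.6]{Sw}; compare \cite{LSS} for its use in dimension three. Enlarging a face one vertex at a time, and rearranging a cycle so that the ends of a missing edge are two steps apart, are ideas from \cite[Lemmas 5.12 and 5.13]{Sw}. None of these results is assumed.

Section \ref{surjections} is independent and more modest. It shortens the proof of another general theorem of \cite{Sw}, the algebraic passage from spheres to manifolds, while keeping its underlying idea. We do not revisit the linear relations or the results on particular manifolds in \cite{Sw}.

\section{Notations and conventions}

All complexes are finite, and $\Delta$ is a pure $(d-1)$-dimensional simplicial complex with $d\ge4$. Its {\it facets} have $d$ vertices and its {\it ridges} have $d-1$. We write unions by juxtaposition, so $\rho uv$ means $\rho\cup\{u,v\}$. The {\it closed star} $\st\rho$ consists of the faces $\sigma$ with $\sigma\cup\rho\in\Delta$, and the {\it link} $\lk\rho$ consists of those which are also disjoint from $\rho$. A {\it missing edge} is a pair of vertices which is not a face. A {\it gallery} is a sequence of facets in which consecutive members meet in a ridge.

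Fix a field $k$. We call $\Delta$ a {\it homology manifold without boundary} if the link of each nonempty face $\rho$ has the $k$-homology of $S^{d-1-|\rho|}$. Up to a shift these are the local homology groups of $|\Delta|$, so the property is topological. If such a $\Delta$ is connected, then it has the following standard properties.
\begin{enumerate}
\item[(M1)] A ridge lies in exactly two facets. The link of a face with $d-2$ vertices is a cycle, and the link of a face with $d-3$ vertices is a $2$-sphere.
\item[(M2)] Any two facets containing a face $\rho$, possibly empty, are joined by a gallery of facets containing $\rho$.
\end{enumerate}
For (M1), the links in question are two points, a connected $2$-regular graph, and a connected closed surface of Euler characteristic two. For (M2), use descending induction on $|\rho|$, starting from ridges: follow an edge path in the connected complex $\lk\rho$, and apply the statement to $\rho v$ for each vertex $v$ on the path.

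We use two moves, both of which preserve the homeomorphism type. {\it Subdividing} a face $\rho$ with a new vertex $z$ replaces each facet $\sigma\supseteq\rho$ by the facets $(\sigma-v)z$, $v\in\rho$. The faces lost are those containing $\rho$.

Next, suppose that $\tau x$ and $\tau y$ are the two facets on a ridge $\tau$, and that $xy$ is a missing edge. The {\it flip} of these facets, or $1$-bistellar move, replaces them by the facets $(\tau-t)xy$, $t\in\tau$. The faces lost are those containing $\tau$. Since $|\tau|\ge3$, a flip adds the edge $xy$ and removes no edge.

Thus subdividing a facet adds $(1,0)$ to $(g_1,g_2)$, and a flip adds $(0,1)$. A $2$-neighborly complex has $g_2=\binom{g_1+1}{2}$.

\section{Constructions}\label{constructions}

Let $M$ be a triangulable connected homology manifold without boundary of dimension $d-1\ge3$. We say that a face $\rho$ is {\it dominating} if $\rho v$ is a face for every vertex $v$.

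\begin{lem}\label{dominate}
Some triangulation of $M$ has a dominating face with $d-2$ vertices.
\end{lem}

\begin{proof}
The empty face is always dominating. So it suffices to start with a dominating face $\rho$, $|\rho|\le d-3$, and enlarge it by one vertex. Subdivide a facet containing $\rho$ with a new vertex $w$. Then
\begin{equation}\label{invariant}
\begin{array}{l}
\rho v\text{ is a face for every vertex }v,\text{ and}\\
\rho wv\text{ is a face for every neighbor }v\text{ of }w.
\end{array}
\end{equation}
If $w$ is adjacent to all other vertices, then $\rho w$ is dominating. Otherwise, let $wy$ be a missing edge. We will create this edge while preserving (\ref{invariant}) and without creating any new missing edge at $w$. Repeating this proves the lemma.

By (\ref{invariant}) and (M2) there is a gallery $\sigma_0,\dots,\sigma_m$ of facets containing $\rho$, with $w\in\sigma_0$ and $y\in\sigma_m$. Take a shortest one, so that $m\ge1$ and only $\sigma_0$ contains $w$. Write $\sigma_0=\tau w$ and $\sigma_1=\tau u$, and note that $\rho\subsetneq\tau$. Now do the following.

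{\it If $wu$ is an edge, subdivide it with a new vertex $u'$.} No $\sigma_i$ contains both $w$ and $u$, so the gallery survives. Among the neighbors of $w$, the vertex $u$ is replaced by $u'$. Only faces containing $wu$ are lost, and $\rho wu'$ is a face because $\rho wu$ was one. Hence (\ref{invariant}) still holds.

{\it Flip $\sigma_0$ and $\sigma_1$.} This is allowed, as $wu$ is now a missing edge. The flip makes $u$ a neighbor of $w$ and makes $\rho wu$ a face. Each lost face contains the $d-1$ vertices of $\tau$, whereas a face in (\ref{invariant}) has at most $d-2$ vertices other than $w$. Hence (\ref{invariant}) still holds.

Together, the two operations create no new missing edge at $w$. If $m=1$, then $u=y$ and we are done. If $m\ge2$, then the ridge $\sigma_1\cap\sigma_2$ contains $\rho$ and differs from $\tau$. It is therefore $(\tau-t)u$ for some $t\in\tau-\rho$. So
$$(\tau-t)uw,\ \sigma_2,\ \dots,\ \sigma_m$$
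is a shorter gallery of facets containing $\rho$ from $w$ to $y$, and induction on $m$ applies.
\end{proof}

Call a face $\rho$ {\it Hamiltonian} if $|\rho|=d-3$ and $\lk\rho$ contains a cycle $H$ through all the vertices of $\Delta$ outside $\rho$. The lemma supplies such a face. Indeed, write its dominating face as $\rho w$. Then $\lk\rho w$ is a cycle through all vertices outside $\rho w$, and $\lk\rho$ contains the cone from $w$ over this cycle. Inserting $w$ between two consecutive vertices gives $H$.

The cycle $H$ cuts the $2$-sphere $\lk\rho$ into two discs, its {\it sides}. Each side is a triangulated polygon with no interior vertices.

\begin{lem}\label{cone}
Let $\rho$ be a Hamiltonian face with cycle $H$, and let $D$ be a side of $H$. By subdividing one facet with a new vertex $z$ and then flipping, we can change $\lk\rho$ by replacing $D$ with the cone $z*H$. Afterwards $\rho$ is still Hamiltonian, and the set of missing edges is unchanged.
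\end{lem}

\begin{proof}
The dual graph of a triangulated polygon is a tree. So we may order the triangles of $D$ so that each one after the first is attached to its predecessors along one edge and has one new vertex. Subdivide the facet formed by $\rho$ and the first triangle with a new vertex $z$.

Suppose inductively that, in $\lk\rho$, the union of the first $i$ triangles has been replaced by the cone from $z$ over its boundary, and that the neighbors of $z$ in $\Delta$ are the vertices of $\rho$ and of these triangles. Let the next triangle be $pqv$, with $v$ its new vertex. Then $\rho pqz$ and $\rho pqv$ are facets, and $zv$ is a missing edge. Flipping them replaces the triangles $pqz,pqv$ of the link by $pvz,qvz$, which is the inductive step.

At the end $z$ is adjacent to every other vertex, and no edge between old vertices has been added or removed. Inserting $z$ anywhere in $H$ shows that $\rho$ is Hamiltonian.
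\end{proof}

We refer to this operation as {\it coning} the side $D$ with $z$. It leaves the other side of $H$ intact.

\begin{lem}\label{neighborly}
Some $2$-neighborly triangulation of $M$ has a Hamiltonian face.
\end{lem}

\begin{proof}
Among the triangulations of $M$ with a Hamiltonian face $\rho$, take one with the fewest missing edges. Suppose that $xy$ is a missing edge. As $\rho$ is dominating, $x$ and $y$ lie on the cycle. Write the cycle as $(p_1,\dots,p_r)$ with $x=p_1$ and $y=p_j$, so that $3\le j<r$.

Cone either side with $z_1$. One side of the new cycle
$$(p_1,\dots,p_r,z_1)$$
is the fan of triangles $z_1p_ip_{i+1}$, $1\le i<r$. Cone the other side with $z_2$. Now both $z_1$ and $z_2$ are joined to every $p_i$ in $\lk\rho$, so the link contains the cycle
$$H'=(p_1,\dots,p_{j-1},\,z_2,\,p_r,p_{r-1},\dots,p_j,\,z_1).$$
This cycle visits every vertex outside $\rho$, and $y,z_1,x$ are consecutive on it. Cone either side of $H'$ with $z_3$. Then $\rho z_1z_3x$ and $\rho z_1z_3y$ are facets, and we flip them to create the edge $xy$.

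The only edge of $\lk\rho$ lost in this flip is $z_1z_3$. Hence $z_3$ can be inserted in $H'$ between $p_1$ and $p_2$, and $\rho$ is still Hamiltonian. The conings did not change the missing edges and the flip eliminated one, contrary to our choice.
\end{proof}

\begin{thm}[Walkup \cite{Wal} for $d=4$, Swartz \cite{Sw}]\label{main}
Let $M$ be a triangulable connected homology manifold without boundary of dimension $d-1\ge3$. There is a constant $\gamma(M)$ such that, for all nonnegative integers $a,b$ with $\gamma(M)\le b\le\binom{a+1}{2}$, some triangulation of $M$ has $g_1=a$ and $g_2=b$.
\end{thm}

\begin{proof}
Let the triangulation in Lemma \ref{neighborly} have $g_1=a_0$, and set $\gamma(M)=\binom{a_0+1}{2}$. Repeated coning gives a $2$-neighborly triangulation with $g_1=c$ for every $c\ge a_0$. The coning which leads from $c-1$ to $c$ is a facet subdivision followed by flips, so its intermediate triangulations realize all the pairs
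$$(g_1,g_2)=(c,b),\qquad \binom{c}{2}\le b\le\binom{c+1}{2}.$$
Given $(a,b)$ as in the theorem, let $c\ge a_0$ be least with $b\le\binom{c+1}{2}$. Then $c\le a$, and we have just realized $(c,b)$. Subdividing $a-c$ facets gives $(a,b)$.
\end{proof}

Taking $b=\binom{a+1}{2}$ gives the following.

\begin{cor}
For all sufficiently large $n$, $M$ has a $2$-neighborly triangulation with $n$ vertices.
\end{cor}

The same proof allows boundary and singularities. Assume only that each ridge of $\Delta$ lies in at most two facets and that any two facets are joined by a gallery. Both moves preserve these properties, and the first round of Lemma \ref{dominate}, with $\rho=\emptyset$, uses nothing more. The vertex $w$ of that round is created inside a facet, so it has a Euclidean neighborhood. It keeps one, since each move is realized by a homeomorphism fixing the old vertices. Hence the faces containing $w$ have links with the homology of spheres, and (M1) and (M2) hold for them. If we choose the Hamiltonian face to contain $w$, the rest of the argument applies (M1) and (M2) only to such faces. So the conclusion of Theorem \ref{main} holds for $|\Delta|$.

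\section{Surjections}\label{surjections}

Let $k$ be infinite, and let $R$ be the polynomial ring over $k$ with a variable $x_v$ for each of the $n$ vertices of $\Delta$. For a subcomplex $\Gamma$, let $I_\Gamma\subseteq R$ be generated by the monomials whose support is not a face of $\Gamma$. The {\it face ring} is $k[\Gamma]=R/I_\Gamma$. If all facets of $\Gamma$ have $e$ vertices, a {\it linear system of parameters} is a list $\Theta$ of $e$ linear forms whose coefficient matrix is nonsingular on the columns of each facet.

Following \cite{Sw}, let $L^i_s(\Gamma)$ be the set of pairs $(\omega,\Theta)$, with $\omega$ a linear form and $\Theta$ such a system, for which multiplication by $\omega$ maps degree $i$ of $k[\Gamma]/\langle\Theta\rangle$ onto degree $i+1$. Equivalently, $R_{i+1}\subseteq I_\Gamma+\langle\omega,\Theta\rangle$.

The next statement is \cite[Theorem 4.26]{Sw}, in the slightly stronger form implied by \cite[Lemma 2.5]{Sw2}. The original proof restricts $\Theta$ to each link by row reduction and transports a module structure. Specializing one form to $x_v$ makes both steps unnecessary.

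\begin{thm}
Let $\Delta$ be pure. If $L^i_s(\lk v)\ne\emptyset$ for at least $n-d-1$ vertices $v$, then $L^{i+1}_s(\Delta)\neq\emptyset$.
\end{thm}

\begin{proof}
Let $U$ be the set of these vertices. For linear forms $\omega,\theta_1,\dots,\theta_d$ generating an ideal $J$, consider the following conditions.
\begin{enumerate}
\item[(a)] $R_{i+1}\subseteq I_{\st v}+J$, one condition for each $v\in U$.
\item[(b)] $R_1$ is spanned by $J_1$ and the $x_v$ with $v\in U$.
\item[(c)] The coefficient matrix of $\Theta=(\theta_1,\dots,\theta_d)$ is nonsingular on $\sigma$, one condition for each facet $\sigma$.
\end{enumerate}
Each condition says that a linear map, depending polynomially on the forms, is onto. So each is Zariski open. Each can also be met separately. For (a), take $x_v$ together with the $d$ forms of a pair in $L^i_s(\lk v)$, and use $I_{\st v}+\langle x_v\rangle=I_{\lk v}$. For (b), include the at most $d+1$ variables outside $U$. For (c), take the variables of $\sigma$.

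As $k$ is infinite, one choice meets all the conditions. Since $x_vI_{\st v}\subseteq I_\Delta$, (a) gives $x_vR_{i+1}\subseteq I_\Delta+J$ for $v\in U$. Then (b) gives $R_{i+2}\subseteq I_\Delta+J$, and by (c), $(\omega,\Theta)\in L^{i+1}_s(\Delta)$.
\end{proof}

\end{document}
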